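\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{The reducts of $(\Qq,+)$ and of other vector spaces}
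\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first-order reducts of $(\Qq,+)$, by means of a structure theorem for the reducts of an infinite-dimensional vector space over any countable field. We also characterize the prime powers $q$ for which the countably infinite vector space over $\Ff_q$ has finitely many reducts. This holds for $q=25$ and fails for $q=4$.
\end{abstract}

\maketitle

A \emph{reduct} of a structure $M$ is a structure on the same set whose relations are $\emptyset$-definable in $M$. Two reducts which define the same relations are identified. The lattice of reducts has been computed for many $\omega$-categorical structures, among them $(\Qq,<)$ \cite{Cameron} and the random graph \cite{Thomas}. Far less is known without $\omega$-categoricity. Bodirsky and Macpherson \cite{BM} found such structures with no proper non-trivial reducts, and Semenov and Soprunov \cite{SS} treated the integers with successor. Describing the lattice for $(\Qq,+)$ is one of the problems in the programme of Semenov, Soprunov and Uspensky \cite{SSU}.

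This is the case $K=\Qq$ of the problem of finding the reducts of an infinite vector space over a field $K$. For $K=\Ff_2$ there are four, as shown by Bodor, Kalina and Szab\'o \cite{BKS}. Bodor, Pinsker, Schiffer and Szab\'o \cite{BPSS} described the reducts over the other finite prime fields and proved that their number is finite. On the other hand, Bodor, Cameron and Szab\'o \cite{BCS} showed that infinitely many reducts appear once a non-zero vector is named. Over $\Qq$, Kaplan and Simon \cite{KS} proved that the affine groups of dimension at least $2$ are maximal-closed. They deduced, following an observation of Evans, that $(\Qq,x+y-z)$ has no proper non-trivial reducts. Bogomolov and Rovinsky \cite{BR} proved maximality of the collineation groups of projective spaces. To our knowledge the problem has remained open for $\Qq$ and for the finite fields which are not prime.

We show that over any countable field a non-trivial reduct is of one of three kinds, which we call degenerate, affine and projective (Theorem \ref{thm:main}). The same argument finds all closed groups containing the infinite-dimensional affine group (Theorem \ref{thm:affine}). For $(\Qq,+)$ we obtain a complete list of reducts, without repetitions (Theorem \ref{thm:Q}). In particular, the reducts between $(\Qq,+)$ and the relation $z=\pm x\pm y$ correspond to certain pairs of ideals in the group ring $\Ff_2[\Qq_{>0}]$. Over finite fields, the finiteness theorem of \cite{BPSS} extends to some fields and not to others, and Theorem \ref{thm:finite} says exactly to which. When there are infinitely many reducts over $\Ff_q$, we do not enumerate all the projective ones.

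The argument starts from the idea of \cite{KS}. The complement of a subspace is a Jordan set for the linear group, hence for every larger group. This singles out an orbit of \emph{large} tuples, and the tuples which are not large form a geometry. In \cite{KS} that geometry is a Steiner system, constructed in order to reach a contradiction. Here it usually exists, and our task is to identify it. In infinite dimension this can be done by a computation in the spirit of the group configuration, so we do not need the classification of Jordan groups \cite{AM} used in \cite{KS}. The geometry does not see how vectors move inside a line. To control this we take iterated commutators with transvections, which behave as difference operators, so that polynomial maps in the sense of Leibman \cite{Leibman} appear. Parametrizing groups by a pair $N\trianglelefteq H$ acting on one fibre is familiar from finite covers \cite{EMI} and from \cite{BPSS}. Chains of modules of polynomial functions were used in \cite{AZ,BCS}.

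\section{Reducts are degenerate, affine or projective}\label{sec:main}

\begin{assumption}
Throughout, $K$ is a countable field, $V$ is a $K$-vector space of dimension $\aleph_0$, and $G$ is a closed subgroup of $\Sym(V)$ containing $GL(V)$.
\end{assumption}

We write $V^*=V\setminus\{0\}$, $\langle A\rangle$ for the $K$-span of $A$, and $G_{(A)}$ for the pointwise stabilizer of $A$. ``Linearly independent'' refers to $K$. For a subfield $F$, we write $\spn_F$ and $\aff_F$ for linear and affine span over $F$, and $GL_F(V)$ and $\Gamma L_F(V)$ for the groups of $F$-linear and $F$-semilinear bijections.

We regard $V$ as a structure with addition and a function for each scalar. A \emph{reduct group} is the automorphism group of a reduct of $V$. The following is standard; see \cite{TZ}.

\begin{fact}\label{fac:mt}
Every reduct $M$ of $V$ is saturated and strongly minimal, and is determined by $\Aut(M)$. For finite $A$, the group $\Aut(M)_{(A)}$ has finite orbits on $\acl_M(A)$ and is transitive on its complement. Every elementary permutation of $\acl_M(A)$ extends to an automorphism of $M$. If $K$ is finite, then every closed group containing $GL(V)$ is a reduct group.
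\end{fact}

\begin{fact}[The fundamental theorems of geometry, \cite{Baer,Berger}]\label{fac:fund}
If a permutation of $V$ permutes the finite-dimensional affine $F$-subspaces, then it has the form $v\mapsto\theta v+b$ with $\theta\in\Gamma L_F(V)$. If it permutes the finite-dimensional linear $F$-subspaces, then it acts on them as some $\theta\in\Gamma L_F(V)$ does.
\end{fact}

\paragraph*{Examples}
\begin{itemize}
\item Let $F\subseteq K$ be a subfield and $\Sigma\le\Aut(F)$ a closed subgroup. The maps $v\mapsto\theta v+b$, where $\theta$ is $\sigma$-semilinear over $F$ for some $\sigma\in\Sigma$, form a closed group $A\Gamma L_F^\Sigma(V)$.

\item Call $(\Lambda,N,H)$ an \emph{admissible triple} if $\Lambda\le K^\times$, the groups $N\trianglelefteq H\le\Sym(\Lambda)$ are closed, $N$ contains the multiplications by elements of $\Lambda$, and the stabilizer $H_1$ of $1$ has finite orbits. Suppose that $g\in\Sym(V)$ fixes $0$ and permutes the sets $\Lambda v$. For $v\in V^*$ define $g_v\in\Sym(\Lambda)$ by $g(\lambda v)=g_v(\lambda)g(v)$. Let $\Wr(\Lambda,N,H)$ consist of those $g$ for which $g_v\in H$ for all $v$ and the coset $g_vN$ does not depend on $v$. It is a group, since $(gg')_v=g_{g'v}g'_v$.

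\item For a finite subgroup $\mu\le F^\times$, let $\Pi_\mu$ be the group of permutations of $V$ preserving each set $\mu v$. It is compact, and $\Gamma L_F(V)$ normalizes it.
\end{itemize}

This section proves two theorems.

\begin{thm}\label{thm:main}
If $G$ is a reduct group, then exactly one of the following holds.
\begin{enumerate}
\item $G=\Sym(V)$.
\item (Degenerate.) $G=\Wr(\Lambda,N,H)$ for a unique admissible triple.
\item (Affine.) $G=A\Gamma L^\Sigma_F(V)$ for a unique subfield $F$ and a unique compact $\Sigma\le\Aut(F)$.
\item (Projective.) $GL_F(V)\le G\le\Pi_\mu\cdot\Gamma L_F(V)$ for a unique subfield $F$ and some finite $\mu\le F^\times$.
\end{enumerate}
All the groups in (1)--(3) are reduct groups.
\end{thm}

\begin{thm}\label{thm:affine}
The closed subgroups of $\Sym(V)$ containing the affine group $AGL(V)$ are $\Sym(V)$ and the groups $A\Gamma L^\Sigma_F(V)$, where $F\subseteq K$ is a subfield and $\Sigma\le\Aut(F)$ is closed.
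\end{thm}

\subsection{Large tuples}

If $W$ is a finite-dimensional subspace, then $GL(V)_{(W)}$ is transitive on $V\setminus W$. In other words, $V\setminus W$ is a Jordan set for $GL(V)$, and so for $G$.

\begin{defn}
For finite $A\subseteq V$, let $\cl(A)$ be the complement of the $G_{(A)}$-orbit containing $V\setminus\langle A\rangle$. Call $G$ \emph{tame} if $g\cl(A)=\cl(gA)$ for all $g\in G$ and all finite $A$. A tuple is \emph{large} if some element of $G$ takes it to a linearly independent tuple.
\end{defn}

We have $A\subseteq\cl(A)\subseteq\langle A\rangle$. The operator $\cl$ is monotone and commutes with $GL(V)$. The large $n$-tuples form one orbit, which is closed under permuting coordinates.

\begin{lem}\label{lem:tame}
If $G$ is a reduct group, or if $G$ contains $AGL(V)$, then $G$ is tame.
\end{lem}

\begin{proof}
If $G=\Aut(M)$, then $\cl=\acl_M$ by Fact \ref{fac:mt}.

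Suppose that $G\ge AGL(V)$ and $g\cl(A)\ne\cl(gA)$. Put $W=\langle gA\rangle$. Then $g(V\setminus\langle A\rangle)$ and $V\setminus W$ lie in different orbits of $G_{(gA)}$, so the first set is contained in $W$. It is a Jordan set, so some $s\in G\setminus\{1\}$ has its support in $W$. Take $y$ in this support, and $h\in AGL(V)$ fixing $y$ with $hW\cap W=\{y\}$. The supports of $s$ and $hsh^{-1}$ meet exactly in $y$, so their commutator is a $3$-cycle. A closed $2$-transitive group containing a $3$-cycle is $\Sym(V)$. But $\Sym(V)$ is tame, a contradiction.
\end{proof}

\begin{lem}\label{lem:pregeometry}
If $G$ is tame, then $\cl$ is a pregeometry whose independent tuples are the large tuples.
\end{lem}

\begin{proof}
Let $b\in\cl(A)$ and $x\notin\cl(A)$. Take $g\in G_{(A)}$ with $gx\notin\langle A\rangle$. Since $gb\in\cl(A)\subseteq\langle A\rangle$, we have $gx\notin\cl(A,gb)$, and hence $x\notin\cl(A,b)$. Thus $\cl(A,b)=\cl(A)$.

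By tameness and induction on $n$, a tuple $(a_1,\dots,a_n)$ is large if and only if $a_i\notin\cl(a_1,\dots,a_{i-1})$ for all $i$. To check exchange, choose a large tuple $\bar a$ from $A$ with $A\subseteq\cl(\bar a)$. If $x\notin\cl(A)$ and $y\notin\cl(A,x)$, then $\bar axy$ is large. So $\bar ayx$ is large, and $x\notin\cl(A,y)$.
\end{proof}

\begin{assumption}
For the rest of this section $G$ is tame. The words \emph{independent}, \emph{circuit} and \emph{rank} refer to $\cl$, and a \emph{flat} is a set $\cl(A)$ with $A$ finite.
\end{assumption}

We shall often choose \emph{new} vectors, meaning vectors linearly independent over all those already under discussion. They can be discarded afterwards:

\begin{lem}\label{lem:remove}
If $x\in\cl(A\cup B)$ and $B$ is linearly independent over $\langle A,x\rangle$, then $x\in\cl(A)$.
\end{lem}

\begin{proof}
By induction we may assume that $B=\{b\}$. If $x\notin\cl(A)$, then exchange gives $b\in\cl(A,x)\subseteq\langle A,x\rangle$.
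\end{proof}

\subsection{A degenerate geometry}

\begin{prop}\label{prop:degenerate}
Suppose that every circuit has at most two elements. If $G$ moves $0$, then $G=\Sym(V)$. If $G$ is a reduct group fixing $0$, then $G=\Wr(\Lambda,N,H)$ for some admissible triple.
\end{prop}

\begin{proof}
If $G$ moves $0$, then it is $2$-transitive, so there are no circuits at all. Every tuple of distinct vectors is then large, so $G$ is highly transitive and equals $\Sym(V)$.

Let $G=\Aut(M)$ fix $0$. For $v\in V^*$ we have $\cl(v)=\Lambda v\cup\{0\}$, where $\Lambda\subseteq K^\times$ does not depend on $v$. The sets $\Lambda v$ partition $V^*$, so $\Lambda$ is a subgroup. Call these sets blocks. Vectors from distinct blocks are independent.

We first show that $G$ contains the group $E$ of permutations which fix $0$ and commute with $\Lambda$. Put $\hat v=(\lambda v)_{\lambda\in\Lambda}$. A finite equivalence relation which is $\emptyset$-definable in $M$, evaluated on a fixed finite part of $\hat v$, gives a $GL(V)$-invariant definable equivalence relation on $V^*$ with finitely many classes. One class is cofinite, hence invariant, hence all of $V^*$. So all the $\hat v$ have the same strong type in $M$. Strong types are stationary, so the type of $(\hat v_1,\dots,\hat v_n)$ is the same for all $v_1,\dots,v_n$ from distinct blocks. Therefore $E\le G$.

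Identify a block $\Lambda v$ with $\Lambda$ by $\lambda v\mapsto\lambda$. Let $H$ be the group induced on it by its setwise stabilizer, and $N$ the group induced by the elements of $G$ supported on it. These groups do not depend on $v$. By Fact \ref{fac:mt} and the inclusion $E\le G$, the triple $(\Lambda,N,H)$ is admissible.

Let $g\in G$, and let $v,v'$ lie in distinct blocks. Composing $g$ on the left with an element of $E$ changes no $g_u$. So we may assume that $g$ preserves each block and fixes $v$ and $v'$. In particular $g_v\in H$. Let $t\in E$ exchange $\lambda v$ and $\lambda v'$ for all $\lambda\in\Lambda$ and fix everything else. Then $g^{-1}tgt$ is supported on $\Lambda v\cup\Lambda v'$ and acts on $\Lambda v$ as $g_v^{-1}g_{v'}$. Conjugate it by elements of $E$ which fix $\Lambda v$ pointwise and move $\Lambda v'$ through infinitely many blocks. In the limit we get $g_v^{-1}g_{v'}\in N$. Two vectors in the same block can be compared through a third vector, so $G\le\Wr(\Lambda,N,H)$.

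Conversely, let $g\in\Wr(\Lambda,N,H)$. Multiplying by an element of $G$, we may assume that $g_v\in N$ for one $v$, and hence for all $v$. Multiplying by an element of $E$, we may assume that $g$ preserves each block. Then $g$ is a limit of products of elements of $G$ supported on single blocks, so $g\in G$.
\end{proof}

\subsection{A field}

\begin{assumption}\label{asm:nondeg}
Until Section \ref{sub:conclusion}, some circuit has at least three elements. Let $F$ be the set of $\lambda\in K$ such that $z+\lambda(y-x)\in\cl(x,y,z)$ for linearly independent $x,y,z$.
\end{assumption}

By Lemmas \ref{lem:pregeometry} and \ref{lem:remove}, a circuit with $n+1\ge3$ elements is $G$-conjugate to a set $\{e_1,\dots,e_n,\sum c_ie_i\}$, where $\bar e$ is linearly independent and all the $c_i$ are non-zero.

\begin{lem}\label{lem:field}
\begin{enumerate}
\item $F$ is a subfield of $K$.
\item If $\lambda\in F$ and $x,y,z$ and $t=z+\lambda(y-x)$ are all non-zero, then $t\in\cl(x,y,z)$.
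\item Either $\cl(\bar e)\setminus\{0\}=\spn_F(\bar e)\setminus\{0\}$ for all linearly independent $\bar e$, or $\cl(\bar e)\setminus\{0\}=\aff_F(\bar e)$ for all linearly independent $\bar e$.
\end{enumerate}
\end{lem}

\begin{proof}
Except in the proof of (2), the vectors $x,y,z$ are linearly independent. We begin with a claim.

\smallskip
$(*)$ \emph{If $n\ge2$, the tuple $\bar e$ is linearly independent, all $c_i\ne0$, and $\sum c_ie_i\in\cl(\bar e)$, then all $c_i\in F$.}
\smallskip

Take new $u_3,\dots,u_n$ and define $u_2$ by $z=c_1x+c_2u_2+\dots+c_nu_n$. Both $(x,u_2,\dots,u_n)$ and $(y,u_2,\dots,u_n)$ are linearly independent. So $z\in\cl(x,u_2,\dots,u_n)$, and exchange gives $u_2\in\cl(x,z,u_3,\dots,u_n)$. Hence
\[
z+c_1(y-x)=c_1y+c_2u_2+\dots+c_nu_n\in\cl(x,y,z,u_3,\dots,u_n).
\]
By Lemma \ref{lem:remove}, $c_1\in F$. The other $c_i$ are treated in the same way.

(1) By $(*)$, $F$ has a non-zero element. Let $\lambda,\nu\in F\setminus\{0\}$. If $t=z+\lambda^{-1}(y-x)$, then $y=x+\lambda(t-z)\in\cl(z,t,x)$, and exchange gives $t\in\cl(x,y,z)$. So $\lambda^{-1}\in F$. For new $u$, put $u'=u+\nu(y-x)\in\cl(x,y,u)$. Then $z+\lambda\nu(y-x)=z+\lambda(u'-u)\in\cl(x,y,z,u)$, so $\lambda\nu\in F$. Finally $\lambda-\nu\in F$, because $z+(\lambda-\nu)(y-x)=(z+\lambda(y-x))+\nu(x-y)$.

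(2) Take new $w_1,\dots,w_4$, and put
\[
x'=x+w_1-w_2,\qquad y'=y+w_3-w_4,\qquad z'=z+\lambda(w_1-w_2)-\lambda(w_3-w_4).
\]
These vectors lie in $\cl(x,y,z,\bar w)$, and $z'+\lambda(y'-x')=t$. They are linearly independent because $t\ne0$. So $t\in\cl(x,y,z,\bar w)$, and Lemma \ref{lem:remove} applies.

(3) By (2), $\aff_F(\bar e)\subseteq\cl(\bar e)$. We check that $\cl(\bar e)\subseteq\spn_F(\bar e)$. Let $0\neq\sum c_ie_i\in\cl(\bar e)$. By Lemma \ref{lem:remove} we may assume that all $c_i\ne0$. If $n\ge2$, use $(*)$. If $n=1$, then $z+c_1y-c_1x\in\cl(c_1x,c_1y,z)\subseteq\cl(x,y,z)$, so again $c_1\in F$.

Suppose that the second alternative fails. Then for some $\bar e$ there is a non-zero $v\in\cl(\bar e)$ whose coordinate sum is not $1$. Let $\bar f$ be linearly independent and $0\ne t\in\spn_F(\bar f)$. We may take $\bar e$ to be new over $\bar f$. For a suitable $\lambda\in F$, the vector $t-\lambda(v-e_1)$ has coordinate sum $1$, and so it lies in $\aff_F(\bar f,\bar e)$. By (2), $t\in\cl(\bar f,\bar e)$, and hence $t\in\cl(\bar f)$.
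\end{proof}

In the second alternative of (3), $\cl(e_1,e_2,e_3)\setminus\{0\}$ is an affine plane over $F$, whose lines are the closures of pairs with $0$ removed. By Lemma \ref{lem:pregeometry}, every flat of rank $3$ is then an affine plane over $F$, once $\cl(\emptyset)$ is removed.

\subsection{A projective geometry}

In this subsection $G$ fixes $0$.

\begin{lem}\label{lem:projective}
$\cl(A)=\spn_F(A)$ for every finite $A$.
\end{lem}

\begin{proof}
Suppose that the second alternative of Lemma \ref{lem:field}(3) holds, and let $x,y$ be linearly independent. Then $x+y\notin\cl(x,y)$, so $P=\cl(x,y,x+y)\setminus\{0\}$ is an affine plane over $F$. If $F=\Ff_2$, let $t$ be its fourth point. By Lemma \ref{lem:field}(2), $t+x+y$ is a fifth point, which is absurd. Otherwise take $\nu\in F\setminus\{0,1\}$. By the same lemma, $\nu x,\nu y\in P$. The line through $x$ and $\nu x$ is contained in $Kx$. It misses two different lines through $y$, namely the line through $y$ and $\nu y$, and the line $y+Fx$. This is also absurd.

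So the first alternative holds. Every flat is then an $F$-subspace. Indeed $\cl(a)=Fa$, and if $a,b,a+b\ne0$ and $w$ is new, then $a+b\in\cl(a+w,b-w)\subseteq\cl(a,b,w)$, so $a+b\in\cl(a,b)$.

Each flat is $G$-conjugate to some $\spn_F(\bar e)$ with $\bar e$ linearly independent, and there $\cl$ agrees with $\spn_F$. So the pregeometry is modular. In particular, any element of $\cl(A,b)$ lies in $\cl(a,b)$ for some $a\in\cl(A)$. By induction it suffices to show that $\cl(a,b)\subseteq Fa+Fb$ for independent $a,b$.

Let $0\ne x\in\cl(a,b)$ and let $w$ be new. The flats $\cl(x,w)$ and $\cl(a,b+w)$ have rank $2$ and lie in a flat of rank $3$, so they share a non-zero vector. Both are closures of linearly independent pairs. Hence this vector is $\alpha x+\beta w=\gamma a+\delta(b+w)$ with coefficients in $F$, and $\alpha x=\gamma a+\delta b$. Since $b\notin Fa$ and $(\gamma,\delta)\neq(0,0)$, we have $\alpha\ne0$.
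\end{proof}

From now on a \emph{line} is a one-dimensional $F$-subspace. Let $\Pi$ be the group of permutations of $V$ which preserve each line. By Fact \ref{fac:fund},
\[
G\le\Pi\cdot\Gamma L_F(V)=\Gamma L_F(V)\cdot\Pi .
\]
We write $k^h=h^{-1}kh$.

\begin{lem}\label{lem:difference}
Let $\psi_1,\dots,\psi_m$ be $F$-linear endomorphisms of $V$ with $\psi_i\psi_j=0$ for all $i,j$. Put $\tau_i=1+\psi_i$, and $\partial_ik=k^{-1}k^{\tau_i}$ for $k\in\Pi$. Then $\partial_m\cdots\partial_1k$ is the identity on each $\ker\psi_i$.
\end{lem}

\begin{proof}
Any element of the form $\partial_ik'$ is the identity on $\ker\psi_i$, because $\tau_i$ is. Applying $\partial_j$ preserves this property, because $\tau_j$ preserves $\ker\psi_i$.
\end{proof}

\begin{lem}\label{lem:GLF}
$GL_F(V)\le G$.
\end{lem}

\begin{proof}
Call a finite-dimensional $F$-subspace \emph{free} if its $F$-bases are linearly independent over $K$. An $F$-linear bijection between free subspaces extends to an element of $GL(V)$. As $G$ is closed, it is enough to prove the following. If $U$ is a finite-dimensional $F$-subspace and $Z=\ell_1\cup\dots\cup\ell_m$ is a finite union of lines in $U$, then some element of $G$ agrees on $Z$ with an $F$-linear bijection from $U$ to a free subspace.

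Let $P$ be the set of permutations $\pi$ of $U$ such that $\beta'\pi=g\beta$ for some $g\in G$ and some $F$-linear bijections $\beta,\beta'$ from $U$ to free subspaces. If this holds for one pair $\beta,\beta'$, then it holds for every pair, with a different $g$. So $P$ is a group.

By Lemmas \ref{lem:pregeometry} and \ref{lem:projective} there is $g\in G$ with $gU$ free. Write $g=\theta k$ with $\theta\in\Gamma L_F(V)$ and $k\in\Pi$. Choose vectors $w_{ij}$, for $i\le m$ and $j<\dim_FU$, so that they are linearly independent over $\langle U\rangle$ and the $\theta w_{ij}$ are linearly independent over $\langle\theta U\rangle$. This can be done one vector at a time, since $V$ is not the union of two proper subgroups. Let $\psi_i$ map $U$ onto $\spn_F(w_{ij}:j<\dim_FU)$ with kernel $\ell_i$, and let it vanish on a complement of $U$ containing all the $w$'s. For $I\subseteq\{1,\dots,m\}$ put $\tau_I=1+\sum_{i\in I}\psi_i$, the product of the commuting maps $\tau_i$ with $i\in I$.

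If $i\in I$, then $\tau_IU$ and $\theta\tau_IU$ are free. To see this, take a basis of $U$ consisting of a vector of $\ell_i$ and $\psi_i$-preimages of the $w_{ij}$, and compare coefficients of the $w_{ij}$, respectively the $\theta w_{ij}$. The space $\theta U=gU$ is free as well.

For $I\subseteq\{2,\dots,m\}$ and $I'=I\cup\{1\}$ we have
\[
(\partial_1k)^{\tau_I}=(k^{\tau_I})^{-1}k^{\tau_{I'}}=\tau_I^{-1}g^{-1}\bigl(\theta\tau_I\tau_{I'}^{-1}\theta^{-1}\bigr)g\,\tau_{I'}.
\]
The map in brackets is $F$-linear and takes the free space $g\tau_{I'}U=\theta\tau_{I'}U$ to the free space $\theta\tau_IU$. So it agrees there with an element of $GL(V)$. Consequently $(\partial_1k)^{\tau_I}$ restricts to an element of $P$ when $I\ne\emptyset$, and $\partial_1k=g_0\tau_1$ on $U$ for some $g_0\in G$.

Now $\partial_m\cdots\partial_1k$ is a product in which each $(\partial_1k)^{\tau_I}$ occurs once, with exponent $\pm1$. All the factors preserve $Z$, and the product is the identity on $Z$ by Lemma \ref{lem:difference}. Hence $\partial_1k$ agrees on $Z$ with some $\pi\in P$ preserving $Z$. Choose $g_1\in G$ with $\tau_1\pi=g_1\tau_1$ on $U$. For $x\in Z$ we get $g_1g_0^{-1}(\pi x)=g_1\tau_1x=\tau_1(\pi x)$. So $g_1g_0^{-1}$ agrees with $\tau_1$ on $Z$.
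\end{proof}

Suppose that $k\theta\in G$, with $k\in\Pi$ and $\theta\in\Gamma L_F(V)$, and let $h\in GL_F(V)$. Then $k^h\theta=h^{-1}(k\theta)(\theta^{-1}h\theta)\in G$, and therefore
\begin{equation}\label{eq:comm}
k^hk^{-1}\in G\cap\Pi.
\end{equation}

\begin{lem}\label{lem:mu}
If $G$ is a reduct group, then $G\le\Pi_\mu\cdot\Gamma L_F(V)$ for some finite $\mu\le F^\times$.
\end{lem}

\begin{proof}
For $k\in\Pi$ write $k(v)=f_k(v)v$. Fix $F$-independent $x,u$, and let $\mu$ be the set of ratios $f_k(u)/f_k(x)$ for $k\in G\cap\Pi$. By Lemma \ref{lem:GLF}, $\mu$ does not depend on the pair $x,u$. Composing two elements of $G\cap\Pi$ therefore shows that $\mu$ is closed under products.

To see that $\mu$ is finite, put $y=u-x$ and multiply $k$ by a scalar so that $f_k(x)=1$. Follow $k$ by an $F$-linear map fixing $x$ and taking $k(y)$ to $y$. The result lies in $G_{(x,y)}$ and takes $u$ to a vector whose $x$-coordinate is $f_k(u)$. But $u\in\cl(x,y)$ has a finite $G_{(x,y)}$-orbit. So $\mu$ is a finite group, and for $k\in G\cap\Pi$ the function $f_k$ is constant modulo $\mu$.

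Now let $k\theta\in G$ be arbitrary, and let $h\in GL_F(V)$ fix some non-zero vector. The permutation $k^hk^{-1}$ fixes that vector, so it lies in $\Pi_\mu$ by \eqref{eq:comm} and the previous paragraph. Evaluating it at $k(v)$ gives $f_k(hv)\in\mu f_k(v)$. Any two non-zero vectors are related by such an $h$. Hence $k$ is a scalar multiple of an element of $\Pi_\mu$.
\end{proof}

\subsection{An affine geometry}

\begin{prop}\label{prop:affine}
If $G$ moves $0$, then $G=A\Gamma L^\Sigma_F(V)$ for some closed $\Sigma\le\Aut(F)$.
\end{prop}

\begin{proof}
The stabilizer of $0$ is tame, with closure operator $A\mapsto\cl(A,0)$. It satisfies Assumption \ref{asm:nondeg}, with the same circuit $\{e_1,\dots,e_n,\sum c_ie_i\}$. By Lemmas \ref{lem:projective} and \ref{lem:GLF} there is a subfield $F_0\supseteq F$ such that $\cl(A,0)=\spn_{F_0}(A)$ for all finite $A$ and $GL_{F_0}(V)\le G$. Moreover $G$ is $2$-transitive, so $\cl(v)=\{v\}$ for all $v$. By Lemma \ref{lem:remove}, $0\notin\cl(\bar e)$ when $\bar e$ is linearly independent.

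If the first alternative of Lemma \ref{lem:field}(3) held, we would have $F=\Ff_2$, and the closure of any pair would have three elements. Then $|F_0|=|\cl(0,e)|=3$, which is impossible. So the second alternative holds.

For linearly independent $e,w$, the flat $\cl(0,e,w)$ is thus an affine plane over $F$. If $\lambda\in F_0\setminus F$, then $w+Fe$ and $w+F\lambda e$ are two different lines of this plane through $w$ which miss its line $F_0e$. Hence $F_0=F$.

The flats containing $0$ are the finite-dimensional linear $F$-subspaces. A flat not containing $0$ has a basis $\bar a$ which is $F$-independent. It equals $\aff_F(\bar a)$, since $GL_F(V)\le G$ takes $\bar a$ to a linearly independent tuple. By Fact \ref{fac:fund}, every $g\in G$ has the form $v\mapsto\theta v+b$.

Choose such a $g$ with $b\ne0$, and $h\in GL_F(V)$ with $hb\ne b$. Then $g(\theta^{-1}h\theta)g^{-1}h^{-1}$ is the translation by $b-hb$. So $G$ contains all translations. Fix an $F$-basis of $V$, and let $\theta_\sigma$ apply $\sigma\in\Aut(F)$ to coordinates. The group $\Sigma=\{\sigma:\theta_\sigma\in G\}$ is closed, and $G=A\Gamma L^\Sigma_F(V)$.
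\end{proof}

\subsection{Conclusion}\label{sub:conclusion}

Theorem \ref{thm:affine} follows from Lemma \ref{lem:tame} and Propositions \ref{prop:degenerate} and \ref{prop:affine}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The same results, together with Lemmas \ref{lem:GLF} and \ref{lem:mu}, show that one of (1)--(4) holds. In (3), the group $\Sigma$ has finite orbits because $\lambda v\in\cl(0,v)$ for $\lambda\in F$, so it is compact.

In the four cases $\cl(A)$ is respectively $A$, $\Lambda A\cup\{0\}$, $\aff_F(A)$ and $\spn_F(A)$. So $G$ determines the case, and also $\Lambda$ or $F$. It clearly determines $\Sigma$. In (2), the groups $H$ and $N$ are recovered as in the proof of Proposition \ref{prop:degenerate}. Indeed, choose a representative of each block. An element of $H$ acting on every block, or an element of $N$ acting on just one, gives an element of $\Wr(\Lambda,N,H)$.

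It remains to exhibit relations. Let $(\Lambda,N,H)$ be admissible. For a finite tuple $\bar\alpha$ from $\Lambda$ beginning with $1$, put
\begin{equation}\label{eq:R}
R_{\bar\alpha}=\bigl\{\bigl(h(\bar\alpha)x,\ h'(\bar\alpha)y\bigr): x,y\in V^*,\ h,h'\in H_1,\ hN=h'N\bigr\}.
\end{equation}
This is definable because the orbit $H_1\bar\alpha$ is finite, and $\Wr(\Lambda,N,H)$ preserves it. Suppose that $g$ preserves every $R_{\bar\alpha}$. Then $g(0)=0$. Apply $g$ to the tuples $(\bar\alpha x,\bar\alpha y)$ and use compactness of $H_1$. We find that $g$ permutes the blocks, with $g_x,g_y\in H_1$ and $g_xN=g_yN$. So $g\in\Wr(\Lambda,N,H)$.

For compact $\Sigma$, take the relation $x+y=z+t$ and, for each finite tuple $\bar\lambda$ from $F$, the definable relation consisting of all tuples $\bigl(x,y,(x+\sigma(\lambda_i)(y-x))_i\bigr)$ with $\sigma\in\Sigma$. The group $A\Gamma L^\Sigma_F(V)$ preserves these. If $g$ preserves them and fixes $0$, then $g$ is additive. By compactness, $g(\lambda v)=\sigma_v(\lambda)g(v)$ for some $\sigma_v\in\Sigma$ and all $\lambda\in F$. Expanding $g(\lambda(v+w))$ for $F$-independent $v,w$ shows that $\sigma_v$ does not depend on $v\in V^*$.
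\end{proof}

\section{Projective reducts are determined on one line}\label{sec:line}

The title holds under a hypothesis on the characteristic, which Section \ref{sec:finite} shows to be necessary for finite fields.

\begin{assumption}
In this section $G$ is as in Theorem \ref{thm:main}(4), and $C=G\cap\Pi_\mu$.
\end{assumption}

For $k\in\Pi$ and $v\in V^*$, define $k[v]\in\Sym(F^\times)$ by $k(\lambda v)=k[v](\lambda)\,v$. This identifies $\Pi$ with the group of functions $V^*\to\Sym(F^\times)$ satisfying $k[\lambda v]=\lambda^{-1}k[v]\lambda$, under pointwise multiplication. For $h\in GL_F(V)$ we have $k^h[v]=k[hv]$.

Let $H=\{k[v]:k\in C\}$, and let $N$ be the set of $k[v]$ with $k\in C$ supported on $Fv$. These are profinite groups which do not depend on $v$, and $N\trianglelefteq H$. Since $G$ is closed, $C$ contains every $k\in\Pi$ whose values all lie in $N$.

\begin{prop}\label{prop:line}
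Suppose that $F$ has characteristic $0$, or that $F$ is finite of characteristic $p$ and $H$ has no composition factor of order $p$. Then
\[
C=\{k\in\Pi: k[v]\in H\text{ for all }v,\text{ and }k[v]N\text{ does not depend on }v\}.
\]
\end{prop}

\begin{proof}
It suffices to prove the inclusion $\subseteq$. Indeed, if $k$ lies in the right-hand side and $k'\in C$ has the same value at one vector, then all values of $k^{-1}k'$ lie in $N$.

For $m\ge1$ let $N_m$ be the set of $n\in H$ with the following property: for every $v\in V^*$ and all lines $\ell_1,\dots,\ell_m\ne Fv$, some $k\in C$ has $k[v]=n$ and is the identity on each $\ell_i$. The $N_m$ form a descending chain of closed normal subgroups of $H$. Taking commutators in $C$ gives $[N_1,N_m]\le N_{m+1}$. Compactness of $C$ gives $\bigcap_mN_m=N$.

For a group-valued function $f$ put $\Delta_wf(v)=f(v)^{-1}f(v+w)$. An \emph{$m$-th difference} of $k$ is an element $\Delta_{w_m}\cdots\Delta_{w_1}k(v)$, where $v\notin W=\spn_F(w_1,\dots,w_m)$ and $k$ is viewed as the function $v\mapsto k[v]$.

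We claim that every $m$-th difference of an element $k\in C$ lies in $N_m$. The defining condition of $N_m$ needs to be checked on only one configuration from each $GL_F(V)$-orbit. So we may assume that the vector in it is our $v$, and that $Fv+\ell_1+\dots+\ell_m$ meets $W$ trivially. Choose $F$-linear forms $\phi_i$ vanishing on $\ell_i+W$ with $\phi_i(v)=1$, and put $\psi_i(x)=\phi_i(x)w_i$. By Lemma \ref{lem:difference}, the element $\partial_m\cdots\partial_1k$ of $C$ is the identity on each $\ell_i$. Its value at $v$ is the given difference, since $\tau_i$ acts on $v+W$ as the translation by $w_i$. This proves the claim.

Let $O$ be an open normal subgroup of $H$ containing $N$. It contains some $N_m$, so $Q=N_1O/O$ is a nilpotent normal subgroup of the finite group $H/O$. Every homomorphism from the additive group of an $F$-vector space to $Q$ is trivial. In characteristic $0$ this follows from divisibility. In characteristic $p$ it holds because $|Q|$ is prime to $p$.

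Fix $k\in C$, and suppose that all its $m$-th differences lie in $O$, where $m\ge2$. Let $v\notin W=\spn_F(w_1,\dots,w_{m-1})$, and let $f\colon v+W\to H/O$ be induced by $\Delta_{w_{m-2}}\cdots\Delta_{w_1}k$. For each $w\in W$ the function $\Delta_wf$ is constant, and its value $c(w)$ lies in $Q$ by the claim. Constancy gives $c(w+w')=c(w)c(w')$. So $c$ is trivial, and all $(m-1)$-th differences of $k$ lie in $O$.

By descending induction, all first differences of $k$ lie in $O$. As $O$ was arbitrary, they lie in $N$. Thus $k[u]N=k[v]N$ for $F$-independent $u,v$, and hence for all $u,v\in V^*$.
\end{proof}

\section{The reducts of $(\Qq,+)$}\label{sec:Q}

Let $K=\Qq$. Scalar multiplications are definable from addition, and $(V,+)$ is elementarily equivalent to $(\Qq,+)$. So the two structures have the same lattice of reducts.

We first describe the admissible triples. For finitely generated torsion-free groups, the next lemma is the known rigidity of Cayley graphs of $\mathbb Z^n$; see \cite{MMV}.

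\begin{lem}\label{lem:harmonic}
If $(\Lambda,N,H)$ is admissible and $h\in H_1$, then $h(xy)=\pm h(x)h(y)$ for all $x,y\in\Lambda$.
\end{lem}

\begin{proof}
If $S\subseteq\Lambda$ is $H_1$-invariant, then the relation $b/a\in S$ is $H$-invariant. So is its converse, and hence $S^{-1}$ is $H_1$-invariant. We can therefore choose a finite $H_1$-invariant set $S=S^{-1}$ containing $x$ and $y$. Then $h(aS)=h(a)S$ for all $a\in\Lambda$.

It follows that $u(a)=\log|h(a)|$ satisfies $\sum_{s\in S}u(as)=|S|\,u(a)$. The function $d(a)=u(ay)-u(a)$ has the same mean value property, and it takes only finitely many values. By the maximum principle it is constant on the subgroup generated by $S$. In particular $d(x)=d(1)$.
\end{proof}

So the admissible triples are as follows.
\begin{itemize}
\item If $-1\notin\Lambda$, then $N=\Lambda\rtimes N_1$ and $H=\Lambda\rtimes H_1$, where $N_1\trianglelefteq H_1$ are arbitrary compact groups of automorphisms of $\Lambda$.
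\item If $-1\in\Lambda$, put $\bar\Lambda=\Lambda/\{\pm1\}$. Then $N\trianglelefteq H$ are arbitrary closed groups lying between $\Lambda$ and $\{\pm1\}\wr(\bar\Lambda\rtimes B)$, for some compact group $B$ of automorphisms of $\bar\Lambda$.
\end{itemize}

Now let $R=\Ff_2[\Qq_{>0}]$, the ring of Laurent polynomials over $\Ff_2$ with one variable for each prime. Let $\fm$ be its augmentation ideal. For a non-zero element $a=[\lambda_1]+\dots+[\lambda_n]$ of $R$, with the $\lambda_i$ distinct, define
\begin{align*}
P_a&=\Bigl\{(\epsilon_i\lambda_ix)_{i\le n}: x\ne0,\ \textstyle\prod_i\epsilon_i=1\Bigr\},\\
Q_a&=\Bigl\{\bigl((\epsilon_i\lambda_ix)_{i\le n},\ (\epsilon'_i\lambda_iy)_{i\le n},\ \pm(x+y)\bigr): x,y\ne0,\ \textstyle\prod_i\epsilon_i\epsilon'_i=1\Bigr\},
\end{align*}
where $\epsilon_i,\epsilon_i'\in\{\pm1\}$. Let $T$ be the relation $z=\pm x\pm y$.

\begin{thm}\label{thm:Q}
Each reduct of $(\Qq,+)$ occurs exactly once in the following list.
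\begin{enumerate}
\item The pure set.
\item For each admissible triple $(\Lambda,N,H)$, the structure with the relations $R_{\bar\alpha}$ of \eqref{eq:R}.
\item The affine space $(\Qq,x+y-z)$.
\item For each pair of ideals $\fa,\fb$ of $R$ with $\fm\fa\subseteq\fb\subseteq\fa\cap\fm$, the structure $M(\fa,\fb)$ with the relations $T$, $Q_a$ for $0\ne a\in\fa$, and $P_b$ for $0\ne b\in\fb$.
\end{enumerate}
Moreover, $M(\fa,\fb)$ is a reduct of $M(\fa',\fb')$ if and only if $\fa\subseteq\fa'$ and $\fb\subseteq\fb'$.
\end{thm}

For example, $M(R,\fm)$ is $(\Qq,+)$ itself, and $M(0,0)$ is $(\Qq,T)$.

\begin{proof}
The field $\Qq$ has no proper subfields and no non-trivial automorphisms. By Theorem \ref{thm:main}, only the projective case needs attention. There we may take $\mu=\{\pm1\}$, and $G=C\cdot GL(V)$ with $-1\in C$.

An element $k\in\Pi_\mu$ has the form $v\mapsto f_k(v)v$, where $f_k\colon V^*\to\{\pm1\}$ is even. We identify $k[v]$ with the function $\lambda\mapsto f_k(\lambda v)$ in the compact group $\{\pm1\}^{\Qq_{>0}}$, which is the Pontryagin dual of $R$. Under this identification, $k[\lambda v]$ is the translate of $k[v]$ by $|\lambda|$.

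Let $N\le H$ be the groups of Section \ref{sec:line}. They are closed and translation invariant. The group $H$ contains the constant function $-1$, and translations act trivially on $H/N$ by Proposition \ref{prop:line}. In terms of the annihilators $\fa=N^\perp$ and $\fb=H^\perp$, these conditions say exactly that $\fa$ and $\fb$ are ideals with $\fm\fa\subseteq\fb\subseteq\fa\cap\fm$.

Conversely, let $N\le H$ be any pair satisfying these conditions, and define $C$ by the formula in Proposition \ref{prop:line}. Then $C$ is a closed group containing $-1$ and normalized by $GL(V)$, and $(C\cdot GL(V))\cap\Pi_\mu=C$. The elements of $C$ supported on one line have their values in $N$, and every element of $N$ arises so. Every element of $H$ is a value of an element of $C$: assign it to one chosen vector on each line. Hence the pair $(N,H)$ is recovered from $C\cdot GL(V)$, and inclusions between these groups correspond to inclusions between the pairs.

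It remains to check that $\Aut(M(\fa,\fb))=C\cdot GL(V)$, where the relations are interpreted in $V$. The reduct group $\Aut(V,T)$ contains $\Pi_\mu$, so it is not affine. For linearly independent $x,y$ it has the circuit $\{x,y,x+y\}$. So it is projective, and therefore equal to $\Pi_\mu\cdot GL(V)$. All our relations are $GL(V)$-invariant, so we need only determine which $k\in\Pi_\mu$ preserve them.

A tuple in $P_b$ determines $x$ up to sign. Since $b\in\fm$ has an even number of terms, changing that sign does not change $\prod\epsilon_i$. Hence $k$ preserves $P_b$ if and only if $\langle k[x],b\rangle=1$ for all $x\neq0$, where the brackets denote the duality pairing. A tuple in $Q_a$ determines $(x,y)$ up to a simultaneous change of sign, which does not change $\prod\epsilon_i\epsilon'_i$. Hence $k$ preserves $Q_a$ if and only if $\langle k[x],a\rangle=\langle k[y],a\rangle$ for all $x,y\neq0$. Together these conditions say that $k\in C$.
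\end{proof}

\section{Finite fields}\label{sec:finite}

\begin{thm}\label{thm:finite}
Let $q$ be a power of the prime $p$. The countably infinite vector space over $\Ff_q$ has finitely many reducts if and only if no permutation group of degree $q-1$ containing a $(q-1)$-cycle has a composition factor of order $p$.
\end{thm}

Suppose that $d$ divides $q-1$, and that a group of degree $d$ containing a $d$-cycle has a composition factor of order $p$. Then the condition fails, as witnessed by the wreath product of that group with the cyclic group of order $(q-1)/d$.

\begin{proof}
Assume that the condition holds. Cases (1)--(3) of Theorem \ref{thm:main} give finitely many groups. Let $G$ be as in case (4), where we may take $\mu=F^\times$, so that $\Pi_\mu=\Pi$. The group $H$ of Section \ref{sec:line} contains the regular cyclic group $F^\times$. By the preceding remark, Proposition \ref{prop:line} applies.

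Fix $v_0\in V^*$, and fix a $\sigma$-semilinear bijection $\theta_\sigma$ for each $\sigma\in\Aut(F)$. Put
\[
D=\{(\sigma,k[v_0]):k\in\Pi,\ k\theta_\sigma\in G\}.
\]
Suppose that $k\theta_\sigma\in G$ and that $h\in GL_F(V)$ fixes a non-zero vector. By \eqref{eq:comm}, the function $v\mapsto k[hv]k[v]^{-1}$ belongs to $C$. It takes the value $1$, so all its values lie in $N$. Hence the coset $Nk[v]$ does not depend on $v$. As $G$ contains every element of $\Pi$ with values in $N$, we conclude that, for $k\in\Pi$,
\[
k\theta_\sigma\in G\iff(\sigma,k[v_0])\in D\text{ and }Nk[v]\text{ does not depend on }v.
\]
Every element of $G$ has the form $k\theta_\sigma h$ with $h\in GL_F(V)$. So $G$ is determined by $(F,N,D)$, for which there are finitely many possibilities.

Now assume that the condition fails, and take $F=K=\Ff_q$. There is a group $H$ with $K^\times\le H\le\Sym(K^\times)$ which has a chief factor $H'/H''$ that is an elementary abelian $p$-group. Let $L$ be the compact group of all $k\in\Pi$ with values in $H'$. Let $L_d$ consist of those $k\in L$ whose $d$-th differences all lie in $H''$. Since $H'/H''$ is abelian, the $L_d$ form an increasing chain of closed subgroups, and $GL(V)$ normalizes them.

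No $L_d$ equals $L$. Indeed, an element supported on $Kv$ with $k[v]\in H'\setminus H''$ has a $d$-th difference outside $H''$ for every $d$.

On the other hand, $\bigcup_dL_d$ is dense in $L$. Given $k\in L$ and a finite subspace $U$, choose a linear projection $\pi\colon V\to U$. Put $k'[v]=k[\pi v]$ if $\pi v\ne0$, and $k'[v]=1$ otherwise. Then $k'\in L$ agrees with $k$ on $U$. The augmentation ideal of the group ring $\Ff_p[U]$ is nilpotent, so all sufficiently high differences of any function $U\to H'/H''$ vanish. Thus $k'\in L_d$ for some $d$.

It follows that the chain $(L_d)$ does not stabilize. The groups $G_d=L_d\cdot GL(V)$ are closed, since $L_d$ is compact, and $G_d\cap\Pi=L_dK^\times$. If $G_d=G_e$ with $d<e$, then the index of $L_d$ in $L_e$ divides $q-1$. But $L_e/L_d$ has exponent dividing $p$, so $L_d=L_e$. Hence there are infinitely many distinct groups $G_d$, and they are reduct groups by Fact \ref{fac:mt}.
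\end{proof}

The condition can be checked using the following consequence of the classification of finite simple groups.

\begin{fact}[\cite{Jones}]\label{fac:jones}
A primitive group of degree $d$ containing a $d$-cycle is one of the following: a subgroup of $AGL_1(d)$, with $d$ prime; $A_d$ or $S_d$; a group between $PGL_r(s)$ and $P\Gamma L_r(s)$, with $r\geq2$ and $d=(s^r-1)/(s-1)$; or one of $PSL_2(11)$, $M_{11}$, $M_{23}$.
\end{fact}

\begin{cor}
Let $q=p^n$. The number of reducts is finite if $n=1$, or if $n=2$ and $p\ge5$. It is infinite if $p=2$ and $n\ge2$, if $p=3$ and $n$ is even, and if $p$ divides $n$.
\end{cor}

\begin{proof}
For the three infinite cases use, respectively, $S_{q-1}$, $S_4$, and $AGL_1(r)$ for a prime $r$ dividing $(p^p-1)/(p-1)$. Such a prime divides $q-1$ and satisfies $r\equiv1\pmod p$.

If $n=1$, then $p$ does not divide $(q-1)!$. Let $n=2$ and $p\ge5$. In an imprimitive group containing a full cycle, the group induced on the set of blocks and the group induced on a block both contain full cycles. Every composition factor of the whole group occurs in one of them. So it suffices to consider the groups of Fact \ref{fac:jones} with $d$ dividing $p^2-1$. A composition factor of order $p$ can occur only in the first or the third family. In the first it requires a prime $d\equiv1\pmod p$ dividing $p^2-1$, and there is none. In the third it requires that $p$ divide $r$ or that $s$ be a $p$-th power. Either way $d\ge2^p-1>p^2-1$.
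\end{proof}

\section{Open questions}

\begin{question}
When the condition of Theorem \ref{thm:finite} fails, what are all the projective reducts over $\Ff_q$?
\end{question}

The proof of Proposition \ref{prop:line} shows that, modulo $N$, the elements of $C$ are polynomial maps whose differences lie in a nilpotent group. What is missing is a description of the $GL_F(V)$-invariant groups of such maps.

\begin{question}
For infinite $K$, which closed groups containing $GL(V)$ are not tame?
\end{question}

By the proof of Lemma \ref{lem:tame}, such a group has a Jordan set inside a finite-dimensional subspace. One may therefore expect the tree-like Jordan groups of \cite{AM} to play a role.

\begin{thebibliography}{BPSS21}

\bibitem[AM96]{AM} S. A. Adeleke and D. Macpherson, \emph{Classification of infinite primitive Jordan permutation groups}, Proc. London Math. Soc. (3) 72 (1996), 63--123.

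\bibitem[AZ91]{AZ} G. Ahlbrandt and M. Ziegler, \emph{What's so special about $(\mathbb Z/4\mathbb Z)^\omega$?}, Arch. Math. Logic 31 (1991), 115--132.

\bibitem[Bae52]{Baer} R. Baer, \emph{Linear algebra and projective geometry}, Academic Press, 1952.

\bibitem[Ber87]{Berger} M. Berger, \emph{Geometry I}, Springer, 1987.

\bibitem[BM16]{BM} M. Bodirsky and D. Macpherson, \emph{Reducts of structures and maximal-closed permutation groups}, J. Symb. Log. 81 (2016), 1087--1114.

\bibitem[BCS18]{BCS} B. Bodor, P. J. Cameron and C. Szab\'o, \emph{Infinitely many reducts of homogeneous structures}, Algebra Universalis 79 (2018).

\bibitem[BKS15]{BKS} B. Bodor, K. Kalina and C. Szab\'o, \emph{Permutation groups containing infinite linear groups and reducts of infinite dimensional linear spaces over the two element field}, arXiv:1506.00220.

\bibitem[BPSS21]{BPSS} B. Bodor, M. Pinsker, L. Schiffer and C. Szab\'o, \emph{Permutation groups on countable vector spaces over prime fields}, arXiv:2112.05229.

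\bibitem[BR13]{BR} F. Bogomolov and M. Rovinsky, \emph{Collineation group as a subgroup of the symmetric group}, Cent. Eur. J. Math. 11 (2013), 17--26.

\bibitem[Cam76]{Cameron} P. J. Cameron, \emph{Transitivity of permutation groups on unordered sets}, Math. Z. 148 (1976), 127--139.

\bibitem[EMI97]{EMI} D. M. Evans, D. Macpherson and A. A. Ivanov, \emph{Finite covers}, in Model theory of groups and automorphism groups, London Math. Soc. Lecture Note Ser. 244, Cambridge University Press, 1997.

\bibitem[Jon02]{Jones} G. A. Jones, \emph{Cyclic regular subgroups of primitive permutation groups}, J. Group Theory 5 (2002), 403--407.

\bibitem[KS16]{KS} I. Kaplan and P. Simon, \emph{The affine and projective groups are maximal}, Trans. Amer. Math. Soc. 368 (2016), 5229--5245.

\bibitem[Lei02]{Leibman} A. Leibman, \emph{Polynomial mappings of groups}, Israel J. Math. 129 (2002), 29--60.

\bibitem[MMV16]{MMV} D. W. Morris, J. Morris and G. Verret, \emph{Isomorphisms of Cayley graphs on nilpotent groups}, New York J. Math. 22 (2016), 453--467.

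\bibitem[SS21]{SS} A. L. Semenov and S. F. Soprunov, \emph{Lattice of definability (of reducts) for integers with successor}, Izv. Math. 85 (2021), 1257--1269.

\bibitem[SSU14]{SSU} A. Semenov, S. Soprunov and V. Uspensky, \emph{The lattice of definability. Origins, recent developments, and further directions}, in Computer Science -- Theory and Applications, Lecture Notes in Comput. Sci. 8476, Springer, 2014, 23--38.

\bibitem[TZ12]{TZ} K. Tent and M. Ziegler, \emph{A course in model theory}, Cambridge University Press, 2012.

\bibitem[Tho91]{Thomas} S. Thomas, \emph{Reducts of the random graph}, J. Symb. Log. 56 (1991), 176--181.

\end{thebibliography}

\end{document}
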